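\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Blocking and illumination without the magic wand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leli\`evre, Monteil and Weiss showed that torus covers are the only
translation surfaces with the finite blocking property, and that a point
of a translation surface illuminates all but finitely many points. They
relied on the theorems of Eskin--Mirzakhani and
Eskin--Mirzakhani--Mohammadi. We give short proofs of both results
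without those theorems. The first proof is elementary, and the second
needs only the quadratic upper bound for saddle connections. We also
recover their description of the set of unilluminated pairs, except for
one assertion about curves of slope one.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{translation surface} $M$ is a compact connected Riemann surface
with a nonzero holomorphic one-form $\omega$ and a finite nonempty set
$\Sigma$ of \emph{singularities}, containing the zeros of $\omega$.
Primitives of $\omega$ give flat charts on the set $M^\circ=M\sm\Sigma$ of
\emph{regular} points; see \cite{MT} for background. In \cite{LMW},
Leli\`evre, Monteil and Weiss answered two questions about straight lines
on such surfaces by means of the ``magic wand'' theorems \cite{EM,EMM} on
$\SL(2,\R)$-orbit closures. Our aim is to answer them directly. First we
fix the vocabulary.

A \emph{segment} is a straight path of positive length with no singularity
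in its interior. A point $x$ \emph{illuminates} $y$ if a segment joins
them; otherwise the pair $(x,y)$ is \emph{dark}. The pair is \emph{finitely
blocked} if some finite subset of $M\sm\{x,y\}$ meets all segments from $x$
to $y$. We call $M$ a \emph{torus cover} if the group $\Lambda\subset\C$ of
absolute periods of $\omega$ is discrete. In that case integration of
$\omega$ gives a branched covering $M\to\C/\Lambda$.

The first statement is Theorem~1 of \cite{LMW}.

\begin{thm}\label{blocking}
The following conditions on a translation surface $M$ are equivalent.
\begin{enumerate}
\item $M$ is a torus cover.
\item Every pair of points is finitely blocked.
\item Every pair in some nonempty open subset of $M\times M$ is finitely
blocked.
\item For some $n$, every pair is blocked by at most $n$ points.
\end{enumerate}
\end{thm}

Monteil had proved the equivalence of (1) and (2) for lattice surfaces
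\cite{Mo1} (as had Gutkin), and for surfaces whose homology is generated
by closed trajectories \cite{Mo2}. The proof in \cite{LMW} uses
\cite{EM,EMM} and Wright's results \cite{Wr}. Apisa and Wright \cite{AW}
later recovered and strengthened the theorem, again using \cite{EM,EMM}.
Our proof takes place on $M\times M$ and needs no moduli space.

The second statement is the first assertion of Theorem~2 of \cite{LMW},
which gave that paper its title. Hubert, Schmoll and Troubetzkoy \cite{HST}
had conjectured it and proved it for lattice surfaces.

\begin{thm}\label{illumination}
Each point of a translation surface illuminates all but finitely many
points.
\end{thm}

Unfolding \cite{MT} turns this into a statement about billiards.

\begin{cor}
From any point of a rational polygon, billiard trajectories reach all but
finitely many points.
\end{cor}

Theorem~2 of \cite{LMW} goes on to describe the set of all dark pairs. A
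\emph{leaf of slope $\lambda\in\R\sm\{0\}$} is a maximal connected curve in
$M\times M$ on which $dz_2=\lambda\,dz_1$ in flat charts. A compact leaf is
a translation surface, and both projections are finite branched coverings
of $M$.

\begin{thm}\label{pairs}
The dark pairs are contained in the union of a finite set and finitely many
compact leaves, none of which is the diagonal. On each of these leaves
whose slope is not $1$, every pair of regular points is dark.
\end{thm}

Here we fall short of \cite{LMW} in one respect: their statement gives the
last conclusion for slope $1$ as well. We do not reprove that case, for
which we know no argument avoiding \cite{EM,EMM}; see \S\ref{questions}.
The proofs of Theorems \ref{blocking} and \ref{illumination} end with
\S\ref{spread}. The later sections concern only Theorem~\ref{pairs}. For
further results on dark pairs, all based on \cite{EM,EMM}, see
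\cite{AW,Wo}, and see \cite{NPS} for the diagonal.

\subsection{Sources of the ideas}
Leaves and their slopes appear in \cite{HST,LMW,AW}, and Baire's theorem is
applied to blocking in \cite{LMW}. Lemma~\ref{escape} adapts the minimality
argument of Keane and Zemlyakov--Katok (see \cite{MT}).
Theorem~\ref{equi} is an analogue of Glasner's theorem on dilations
\cite{Gl}. Its proof combines a count of close pairs, in the spirit of
Alon--Peres \cite{AP}, with Mautner's argument. Proposition~\ref{curve}
uses an interpolation determinant as in Bombieri--Pila \cite{BP}, the
Ahlfors--Bers series for the Beltrami equation, and H\"ormander's $L^2$
estimate. It was suggested by the equidistribution of points of small
height \cite{SUZ}.

\section{Preliminaries}
We normalize $M$ to have area one, and write $dA$ for the area measure and
$\sys M$ for the length of a shortest saddle connection. If $x$ is regular,
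$x+v$ denotes the endpoint of the segment from $x$ with holonomy $v$, when
that segment exists. Cylinders are open and maximal. The group
$G=\SL(2,\R)$ acts on charts, and we identify the points of $gM$ with those
of $M$. Singularities are labelled. In each stratum the sets
$\{\sys\ge\eps\}$ are compact \cite{MT}.

\subsection{Leaves}
Let $\pi_1,\pi_2$ be the projections of $M\times M$, and let $z_1,z_2$ be
local primitives of $\pi_1^*\omega,\pi_2^*\omega$. The level sets of
$z_2-\lambda z_1$ are complex curves. They are smooth off
$\Sigma\times\Sigma$ and have finitely many branches at each point of
$\Sigma\times\Sigma$. Separating these branches and gluing the level sets,
we obtain Riemann surfaces. The connected ones are the leaves of slope
$\lambda$.

The form $\pi_1^*\omega$ makes a leaf $L$ into a possibly noncompact
translation surface. We declare a point of $L$ singular if either of its
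projections is; such points are isolated. Since $M\times M$ is compact,
there is $r>0$ such that every closed $r$-ball in $L$ is a compact piece of
a single local level set. By Hopf--Rinow, \emph{all closed balls in $L$ are
compact}.

A direction is \emph{typical} for $M$, or for a leaf, if no saddle
connection or closed trajectory has that direction. All but countably many
directions are typical.

\subsection{Two counting theorems}
We quote two forms of Masur's quadratic estimates. Neither depends on
\cite{EM,EMM}. Theorem~\ref{blocking} uses neither of them, and
Theorem~\ref{illumination} uses only the first.

\begin{thm}[Eskin--Masur \cite{EMa}; see {\cite[Theorem 1.4]{Do}}]
\label{upper}
For each stratum there is a constant $C$ such that every surface in it has
at most $CR^2$ saddle connections of length at most $R$, for all $R$ large
enough (depending on the surface).
\end{thm}

Marked points are allowed. To see this, mark one more point if $|\Sigma|$
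is odd, and pass to a double cover branched over $\Sigma$.

\begin{thm}[Masur, Vorobets]\label{lower}
For each $M$ there are $a,c\in(0,1)$ such that, for all large $R$, at least
$cR^2$ cylinders have area at least $a$ and circumference at most $R$.
\end{thm}

Indeed, by \cite[Theorem 1.8]{Vo} the cylinders of circumference at most
$R$ number at most $c_2R^2$ and have total area at least $c_1R^2$. Discard
those of area less than $c_1/(2c_2)$.

\section{Compact leaves come from tori}
The first lemma will produce compact leaves, and the second will exploit
them.

\begin{lem}\label{escape}
Let $L$ be $M$ or a leaf, and let $K\subsetneq L$ be compact. The segments
contained in $K$ with a given typical direction have bounded length.
\end{lem}

\begin{proof}
Suppose the direction is vertical and there are unit speed vertical
segments $\sigma_j:[-j,j]\to K$ for all $j$. Let $A\subset K$ be the set of
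limits of sequences $\sigma_{j_i}(s_i)$ with $j_i-|s_i|\to\infty$. This set
is closed and contains regular points. With each regular point it contains
the whole vertical trajectory through that point. The regular part of $L$
is connected and is not contained in $A$, so $A$ has a regular boundary
point. In a small rectangle around it we find a point $p\in A$ and an open
horizontal segment $J$, disjoint from $A$, with endpoint $p$. By symmetry
we may assume that $J$ lies to the right of $p$ and that the upward
trajectory $(p_s)_{s\ge0}$ of $p$ is infinite. This trajectory is
injective.

Push $J$ upward along with $p_s$. Whenever it meets a singularity, keep
only the part between $p_s$ and the singularity. The resulting segments
$J_s$ miss $A$. So, moving left from any point of $J_s$, the first point of
$A$ encountered is $p_s$. It follows that the $J_s$ are embedded and
pairwise disjoint, and that each leftward prong of a singularity causes at
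most one shortening. All this happens in a compact neighborhood of $K$, so
there are only finitely many shortenings. After the last one, the $J_s$
sweep out infinite area inside a compact set, which is absurd.
\end{proof}

\begin{lem}\label{torus}
If some compact leaf $L$ misses $\Sigma\times\Sigma$, then $M$ is a torus
cover.
\end{lem}

\begin{proof}
Take a nonconstant meromorphic function $f$ on $M$. The elementary
symmetric functions of the values of $f\circ\pi_2$ on the fibers of
$\pi_1:L\to M$ are meromorphic on $M$, and they are not all constant. Let
$h$ be a nonconstant one.

For $p\in M$ let $z_p$ be the local primitive of $\omega$ vanishing at $p$.
Near $p$ we have $h=h_p\circ z_p$ for a meromorphic germ $h_p$ at $0\in\C$.
This is clear if $p$ is regular. If $p\in\Sigma$, every point $(p,y)$ of $L$
has $y$ regular, so near it $L$ is the graph of
$x\mapsto y+\lambda z_p(x)$, and the claim follows.

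By compactness, all the $h_p$ are meromorphic on a common disc $D(0,R)$.
Given $p$ and $|v|<R$, choose a path from $p$ which develops onto $[0,v]$,
continuing it in any way through singularities. If $p'$ is its endpoint,
then $h_{p'}=h_p(v+\cdot)$ by analytic continuation. Thus $h_p$ extends to
$D(v,R)$. These discs all contain $0$, so the extensions agree, and $h_p$
is meromorphic on $D(0,2R)$. Repeating the argument, we see that $h_p$ is
meromorphic on $\C$.

The identity $h=h_p\circ z_p$ now holds on the whole universal cover of
$M$. Hence the nonconstant function $h_p$ is $\Lambda$-periodic, and
$\Lambda$ is discrete.
\end{proof}

\section{Surfaces with the finite blocking property}

\begin{proof}[Proof of Theorem \ref{blocking}]
Clearly (4) $\Rightarrow$ (2) $\Rightarrow$ (3). The implication
(1) $\Rightarrow$ (4) is the familiar midpoint argument \cite{Mo1,LMW}. Let
$p:M\to\C/\Lambda$ have degree $d$, and put
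\[
B=p^{-1}\{c:\ 2c=p(x)+p(y),\ c\ne p(x),p(y)\},\qquad |B|\le 4d.
\]
If $p(x)\ne p(y)$, then $B$ contains the midpoint of each segment from $x$
to $y$. If $p(x)=p(y)$, the holonomy of such a segment is a positive
multiple of a primitive vector $\gamma\in\Lambda$, and $B$ contains the
point reached after travelling $\gamma/2$.

Now assume (3). Choose disjoint flat discs $U_1,U_2\subset M^\circ$ such
that all pairs in $U_1\times U_2$ are finitely blocked. Identify $\C$ with
$\R^2$, and let $F\subset\R$ be the countable field generated by the
coordinates of the elements of $\Lambda$. Enumerate $F\cap(0,1)$ as
$t_1,t_2,\dots$, and enumerate the lines through two points of $\Lambda$ as
$\ell_1,\ell_2,\dots$.

Only countably many leaves of slopes $t_i$ meet $\Sigma\times\Sigma$, and
each of them meets the diagonal in a countable set. So we can fix
$x\in U_1$ such that, for every $i$, the leaf $L_i$ of slope $t_i$ through
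$(x,x)$ misses $\Sigma\times\Sigma$. By Lemma~\ref{torus} it is enough to
show that some $L_i$ is compact. Note that $(x+v,x+t_iv)\in L_i$ whenever
$x+v$ is defined.

Let $z(y)=\int_x^y\omega$ be a continuous determination on $U_2$. A segment
from $x$ to $y\in U_2$ has holonomy $z(y)+\gamma$ with $\gamma\in\Lambda$,
and we call $\gamma$ its \emph{label}.

\emph{Step 1: a blocking point divides segments in a fixed ratio.}
Suppose the two coordinates of $z=z(y)$ are algebraically independent over
$F$, as they are for a residual set of $y$. Let $b\ne x,y$. We claim that
either the labels of the segments from $x$ to $y$ through $b$ lie on one
line $\ell_i$, or all these segments pass through $b$ at the same fraction
$t_i$ of their length.

Take three such segments with non-collinear labels
$\gamma_1,\gamma_2,\gamma_3$, passing through $b$ at fractions
$s_1,s_2,s_3$. Then
\[
\beta_j:=s_1(z+\gamma_1)-s_j(z+\gamma_j)\in\Lambda,
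\qquad\text{so}\qquad
s_1=\frac{\det(\beta_j,z+\gamma_j)}{\det(\gamma_1-\gamma_j,z+\gamma_j)}
\qquad(j=2,3).
\]
By algebraic independence, these two fractions are equal as rational
functions of $z$ over $F$. Their denominators have degree one and
non-proportional linear parts, hence are coprime. So the rational function
is constant, and $s_1\in F$. By symmetry $s_2,s_3\in F$. Then
$(s_1-s_j)z\in F^2$, which forces $s_1=s_j$. If the labels are not all
collinear, any two distinct labels belong to a non-collinear triple, and
the claim follows.

\emph{Step 2: uniformity.}
Let $K_{i,n}\subset L_i$ be the closed ball of radius $n$ about $(x,x)$.
Let $Y_n$ be the set of $y\in U_2$ with the following property: for every
segment from $x$ to $y$, with holonomy $v$, there is $i\le n$ such that
\begin{equation}\label{alt}
v-z(y)\in\ell_i\qquad\text{or}\qquad(x+v,\,x+t_iv)\in K_{i,n}.
\end{equation}
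A segment violating \eqref{alt} for all $i\le n$ still does so when $y$ is
moved slightly, so $Y_n$ is closed in $U_2$. Applying Step~1 to each point
$b$ of a finite blocking set, we see that $\bigcup Y_n$ is residual. By
Baire's theorem some $Y_n$ contains a nonempty open set $V$.

\emph{Step 3: following one ray.}
Choose a unit vector $e$ which is typical for $M,L_1,\dots,L_n$, is not
parallel to $\ell_1,\dots,\ell_n$, and is such that the ray $x+se$,
$s\ge0$, is infinite. Let $\rho_i(s)=(x+se,\,x+t_ise)$ be the corresponding
ray in $L_i$. By Lemma~\ref{escape} applied to $M\sm V$, there is $R$ such
that $x+se$ visits $V$ during every time interval of length $R$. For large
$s$ the first alternative in \eqref{alt} is impossible, because $z(V)$ is
bounded. So in every late interval of length $R$, some $\rho_i$ with
$i\le n$ visits $K_{i,n}$.

Suppose $L_i$ is not compact, and let $r>0$. By Lemma~\ref{escape} applied
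to the closed $r$-neighborhood of $K_{i,n}$, every sufficiently long
interval has a subinterval of length $r$ during which $\rho_i$ misses
$K_{i,n}$. If none of $L_1,\dots,L_n$ were compact, we could pass to such
subintervals $n$ times in succession. This would give an arbitrarily late
interval of length $R$ in which no $\rho_i$ visits $K_{i,n}$, a
contradiction.
\end{proof}

\section{Illumination}

\subsection{Infinite sets spread out}\label{spread}
Let $\mathcal X$ be the space of isomorphism classes of pairs $(M',m)$,
where $M'$ is in the stratum of $M$ and $m$ is a probability measure on
$M'$. To topologize it, identify nearby surfaces by maps which are affine
on a common triangulation, and use weak convergence of measures. Then $G$
acts continuously on $\mathcal X$, and the sets $\{\sys\ge\eps\}$ are
compact. We deduce Theorem~\ref{illumination} from the following.

\begin{thm}\label{equi}
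Let $y_1,y_2,\dots$ be distinct regular points of $M$, and let
$m_N=\frac1N\sum_{i\le N}\delta_{y_i}$. Then there are $g_j\in G$ and $N_j$
such that $g_j(M,m_{N_j})$ converges in $\mathcal X$ to a pair of the form
$(M',dA)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{illumination}]
Add $x$ to $\Sigma$, which can only remove segments. Suppose infinitely
many regular points $y_i$ are not illuminated by $x$, and apply
Theorem~\ref{equi}. For large $j$, some $y_i$ is at distance less than
$\frac12\sys M'<\sys g_jM$ from $x$ on $g_jM$. A shortest path from $x$ to
$y_i$ is then too short to meet another singularity, so it is a segment. It
is also a segment on $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Let $a_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ be a
uniformly random rotation. Constants $C$ depend only on the stratum. For
$v\in\R^2$, the probability that $|a_tr_\theta v|<\eps$ is at most
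$\eps e^{-t}/|v|$, and it is zero unless $|v|<\eps e^t$. Summing over saddle
connections with Theorem~\ref{upper}, we get
\begin{equation}\label{short}
\limsup_{t\to\infty}\operatorname{Prob}\bigl(\sys(a_tr_\theta M)<\eps\bigr)
\le C\eps^2 .
\end{equation}
The same bound holds for $M$ with two points $y_i\ne y_j$ marked, with $C$
independent of $i,j$. If these points are at distance less than $\eps$,
the marked surface has $\sys<\eps$. Therefore the lower semicontinuous
function
\[
P_\eps(M',m)=(m\times m)\{(y,y'):\operatorname{dist}(y,y')<\eps\}
\]
satisfies
\[
\limsup_{t\to\infty}\frac1{2\pi}\int_0^{2\pi}
P_\eps\bigl(a_tr_\theta(M,m_N)\bigr)\,d\theta\le\frac1N+C\eps^2 .
\]

Consider the law of $a_tr_\theta(M,m_N)$ with $t$ uniform in $[0,T]$. Take
a weak limit as $T\to\infty$, and then a weak limit as $N\to\infty$. By
\eqref{short} no mass escapes at either stage. We obtain an $a_t$-invariant
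probability measure $\nu$, supported on the closure of
$\bigcup_NG(M,m_N)$, with
\[
\int P_\eps\,d\nu\le C\eps^2\qquad\text{for all }\eps>0 .
\]
It suffices to show that $m=dA$ for $\nu$-almost every $(M',m)$.

By Fatou's lemma, $I=\liminf_{\eps\to0}\eps^{-2}P_\eps$ is
$\nu$-integrable. Where $I$ is finite, $m$ has no atoms. The densities
\[
\rho_\eps(y)=\frac{m(\{y':\operatorname{dist}(y,y')<\eps/2\})}{\pi\eps^2/4}
\]
then converge weakly to $m$, and $\|\rho_\eps\|_2^2\le C\eps^{-2}P_\eps$
for small $\eps$. Hence $m=\rho\,dA$ with $\|\rho\|_2^2\le CI$.

The map $\phi_v:y\mapsto y+v$ is defined almost everywhere on $M'$ and
preserves area. Put
\[
\kappa(v)=\int\|\rho\circ\phi_v-\rho\|_2^2\,d\nu .
\]
Dominated convergence gives $\kappa(sv)\to0$ as $s\to0$, and the invariance
of $\nu$ gives $\kappa(a_tv)=\kappa(v)$. So $\kappa$ vanishes on both
coordinate axes. Thus, almost surely, $\rho$ is invariant under the
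horizontal and vertical flows. It is then constant on every rectangle, and
$\rho=1$ by connectedness.
\end{proof}

\subsection{Dark pairs lie on a curve}
For $\mu\in\C$ with $|\mu|<1$, let $M_\mu\in GM$ be the surface with charts
$(z+\mu\bar z)/\sqrt{1-|\mu|^2}$. Let $S\subset M^\circ\times M^\circ$ be
the set of pairs which lie in no common cylinder. Every dark pair of
regular points belongs to $S$.

\begin{prop}\label{curve}
For every $\mu$, the set $S$ is contained in a compact complex curve
$Z_\mu\subset M_\mu\times M_\mu$, whose degree over the first factor is
bounded independently of $\mu$.
\end{prop}

\begin{proof}
Let $a$ be as in Theorem~\ref{lower}, and let $k\ge4/a$ be an integer to be
chosen. Take a Hermitian holomorphic line bundle $E$ on $M$ with Chern form
$k\,dA$, and let $\nabla$ be its Chern connection. Near any point, singular
or not, there is a unitary frame in which
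\[
\nabla=d-\pi ik(\xi\,d\eta-\eta\,d\xi),
\]
where $z=\xi+i\eta$ is a primitive of $\omega$ vanishing at the point. This
expression is $G$-invariant, so $(E,\nabla)$ is a bundle of the same kind
on every $M_\mu$. On $M^\circ$ put
$\partial=\frac12(\nabla_\xi-i\nabla_\eta)$ and
$\dbar=\frac12(\nabla_\xi+i\nabla_\eta)$. Then $[\partial,\dbar]=\pi k$, so
\begin{equation}\label{bochner}
\|\partial f\|^2=\|\dbar f\|^2+\pi k\|f\|^2
\qquad\text{for }f\in C_c^\infty(M^\circ,E),
\end{equation}
with $L^2$ norms. The same holds on each $M_\mu$.

Let $H_\mu\subset L^2(M,E)$ be the space of sections holomorphic on
$M_\mu^\circ$. Multiplication by the one-form of $M_\mu$ identifies $H_\mu$
with $H^0(M_\mu,E\otimes\Omega^1)$. Its dimension is
$n=k+\operatorname{genus}(M)-1$. We will show that some nonzero element of
$H_\mu\otimes H_\mu$ vanishes on $S$. Its zero divisor, as a section of
$(E\otimes\Omega^1)\boxtimes(E\otimes\Omega^1)$, is then the required
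curve.

Fix any $n^2$ pairs $(x_i,y_i)\in S$, and write $\delta=1-|\mu|$. Below,
constants $C$ may depend on $k$ and on these pairs, while constants $c>0$
depend only on $M$.

\emph{Step 1: a holomorphic determinant.}
By \eqref{bochner} there is an operator $B$ on $L^2(M,E)$, of norm at most
one, with $B\partial f=\dbar f$ for all $f\in C_c^\infty(M^\circ,E)$. The
space $H_\mu$ is the kernel of $\dbar-\mu\partial$. Equivalently, it is the
orthogonal complement of the sections $(1-\bar\mu B)\partial f$. Hence
$A_\mu=(1-\mu B^*)^{-1}$ maps $H_0$ isomorphically onto $H_\mu$. This
operator is holomorphic in $\mu$ and has norm at most $1/\delta$.

Let $x$ be one of the $x_i$ or $y_i$, or a point near one of them. On
$M_\mu$ it is the center of an embedded flat disc of radius
$\sqrt\delta/C\le1$. In the frame above, a holomorphic section on this disc
is a holomorphic function times $e^{-\pi k|z|^2/2}$. The mean value
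inequality gives
\begin{equation}\label{point}
|s(x)|\le C\delta^{-1/2}\|s\|_{L^2(\text{disc})}\qquad(s\in H_\mu).
\end{equation}
In particular, for $s\in H_0$, the value $(A_\mu s)(x)$ is holomorphic in
$\mu$: it is a locally bounded limit of averages of $A_\mu s$ over small
fixed neighborhoods of $x$.

Take an orthonormal basis $(e_p)$ of $H_0$ and trivialize the fibers of $E$
at the $x_i,y_i$ unitarily. Put
\[
\Delta(\mu)=\det\bigl[(A_\mu e_p)(x_i)\,(A_\mu e_q)(y_i)\bigr]_{i,(p,q)}.
\]
This is a holomorphic function on the unit disc, and $|\Delta|$ does not
depend on the orthonormal basis. Each entry is at most $C\delta^{-3}$ in
modulus.

\emph{Step 2: a short cylinder makes $\Delta$ very small.}
Let $Q$ be a cylinder of area at least $a$ whose circumference on $M_\mu$
is $\ell\le a/8$. Its height is $h\ge a/\ell\ge8$. Work in the charts of
$M_\mu$, rotated so that $Q=(\R/\ell\Z)\times(-h/2,h/2)$. In a suitable
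unitary frame on $Q$ we have $\nabla=d+2\pi ik(\eta-\eta_0)\,d\xi$, and the
sections
\[
\psi_j=\exp\bigl(2\pi ij\xi/\ell-\pi k(\eta-\eta_j)^2\bigr),
\qquad\eta_j=\eta_0-\frac j{k\ell},\quad j\in\Z,
\]
are holomorphic. At least $\lfloor k\ell h/4\rfloor\ge ka/8$ of them have
$|\eta_j|\le h/8$. Multiply these by a cutoff $\chi(\eta)$ which equals $1$
for $|\eta|\le h/4$, vanishes for $|\eta|\ge3h/8$, and has $|\chi'|\le2$.
The $\chi\psi_j$ are mutually orthogonal, and so are the
$\dbar(\chi\psi_j)$. Put $\eps=e^{-\pi kh^2/64}$. By the Gaussian tail
bound, every $f$ in the span of the $\chi\psi_j$ has
$\|\dbar f\|\le2\eps\|f\|$. By \eqref{bochner},
\[
\operatorname{dist}(f,H_\mu)
=\sup_{u\in C_c^\infty(M^\circ,E)}
\frac{|\langle f,\partial u\rangle|}{\|\partial u\|}
\le\frac{\|\dbar f\|}{\sqrt{\pi k}}\le2\eps\|f\|\le\tfrac12\|f\|.
\]
So the orthogonal projections $s$ of these $f$ form a subspace
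$W\subset H_\mu$ of dimension at least $ka/8$, and they satisfy
$\|s-f\|\le4\eps\|s\|$. Each $f$ vanishes within distance $1$ of $M\sm Q$.
Thus for $s\in W$ and $x\notin Q$, \eqref{point} gives
$|s(x)|\le C\delta^{-1/2}\eps\|s\|$.

For each $i$, at least one of $x_i,y_i$ lies outside $Q$. Compute
$|\Delta(\mu)|$ in an orthonormal basis which begins with a basis of
$A_\mu^{-1}W$. In at least $(ka/8)^2$ columns, every entry is then at most
$C\delta^{-3}\eps$. Therefore
\[
\log|\Delta(\mu)|\le C+3n^2\log(1/\delta)-ck^3\ell^{-2}.
\]
Distinct cylinders $Q$ of this kind are disjoint, since a closed trajectory
of one is too short to cross another. So there are at most $1/a$ of them.
Let $\Psi(\mu)$ be the sum of $\ell^{-2}$ over these cylinders. With a new
$c$, we have for all $\mu$
\begin{equation}\label{det}
\log|\Delta(\mu)|\le C+3n^2\log(1/\delta)-ck^3\Psi(\mu).
\end{equation}

\emph{Step 3: averaging.}
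A cylinder with holonomy $v$ on $M$ has circumference
$|v+\mu\bar v|/\sqrt{1-|\mu|^2}$ on $M_\mu$. On an arc of angle $2\delta$ of
the circle $|\mu|=1-\delta$, this is at most $2|v|\sqrt\delta$. So each
cylinder with area at least $a$ and $|v|\le a/(16\sqrt\delta)$ contributes
at least $1/(4\pi|v|^2)$ to the mean of $\Psi$ over this circle. By
Theorem~\ref{lower} and partial summation, that mean is at least
$c\log(1/\delta)-C$. By \eqref{det}, the mean of $\log|\Delta|$ is at most
\[
C+(3n^2-ck^3)\log(1/\delta).
\]
Fix $k$ so large that $ck^3>3n^2$; this choice depends only on $M$. The
means then tend to $-\infty$ as $\delta\to0$. Since $\log|\Delta|$ is
subharmonic, $\Delta$ vanishes identically. The $n^2$ pairs were arbitrary,
so the evaluations at points of $S$ do not span the dual of
$H_\mu\otimes H_\mu$.
\end{proof}

\subsection{The curve is made of leaves}

\begin{lem}\label{linear}
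An irreducible component of $Z_0$ containing infinitely many dark pairs of
regular points is a compact leaf.
\end{lem}

\begin{proof}
These pairs accumulate at a point $p$ of the normalized component. Let
$\sigma$ be a local parameter there, and let $\sigma_j\to0$ be distinct
parameters of dark pairs. Let $u(\sigma),v(\sigma)$ be the primitives of
$\pi_1^*\omega,\pi_2^*\omega$ vanishing at $p$. Both are nonconstant, by
Theorem~\ref{illumination}. We must show that $v/u$ is a real constant.

Write $u^*(\sigma)=\overline{u(\bar\sigma)}$, and define $v^*$ likewise.
Choose nonconstant holomorphic germs $\sigma(w),\tau(w)$, vanishing at $0$,
with the following property: any holomorphic germ on $(\C^2,0)$ which
vanishes at $(\sigma_j,\bar\sigma_j)$ for all large $j$ also vanishes on
$(\sigma(w),\tau(w))$. To find them, parametrize an irreducible curve germ
containing infinitely many $(\sigma_j,\bar\sigma_j)$. If there is no such
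curve, take $\sigma=\tau=w$. Put
\[
U_\mu=u\circ\sigma+\mu\,u^*\circ\tau,\qquad
V_\mu=v\circ\sigma+\mu\,v^*\circ\tau .
\]
On $M_\mu$ we now use the unnormalized form
$\omega_\mu=\omega+\mu\bar\omega$. Its primitives give a finite map from
the germ of $M_\mu\times M_\mu$ at $p$ to $(\C^2,0)$, and the image of
$Z_\mu$ is a curve germ. An equation of this curve vanishes at
\[
\bigl(u(\sigma_j)+\mu u^*(\bar\sigma_j),\
v(\sigma_j)+\mu v^*(\bar\sigma_j)\bigr)
\]
for large $j$, hence on $(U_\mu,V_\mu)$. So if $U_\mu$ is nonconstant,
$(U_\mu,V_\mu)$ parametrizes the image of a branch of $Z_\mu$. Let $Y_\mu$
be the normalization of the component containing that branch.

Choose $\zeta$ with $|\zeta|=1$ such that the kernel of $dz+\zeta\,d\bar z$
is a typical direction, and such that the orders of $U_\mu$ and $V_\mu$ at
$0$ are finite and constant for $\mu$ near $\zeta$. Then $V_\mu'/U_\mu'$,
with values in the Riemann sphere, is jointly continuous near
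$(\mu,w)=(\zeta,0)$. So there are $r,r_1>0$ such that, for $\mu$ near
$\zeta$, we have $|U_\mu|\ge r_1$ on $|w|=r$, and $V_\mu'/U_\mu'$ omits an
open set of values on $|w|\le r$. In particular
\[
\Gamma_\mu=\{(U_\mu(w),V_\mu(w)):\ |w|<r,\ |U_\mu(w)|<r_1\}
\]
is a closed analytic curve in $\{|z_1|<r_1\}\times\C$.

By Lemma~\ref{escape}, long segments in the chosen typical direction are
arbitrarily dense in $M$. The $|\omega_\mu|$-length of each such segment
tends to $0$ as $\mu\to\zeta$, and $|\omega_\mu|\le2|\omega|$. So the
$|\omega_\mu|$-diameter of $M$ tends to $0$. Since $Y_\mu$ is a connected
branched cover of bounded degree, its diameter is less than $r_1$ for $\mu$
near $\zeta$.

Every point of $Y_\mu$ is thus reached from $p$ by a path along which
$|z_1|<r_1$, where $z_1,z_2$ are the primitives of
$\pi_1^*\omega_\mu,\pi_2^*\omega_\mu$. By analytic continuation,
$(z_1,z_2)$ stays in $\Gamma_\mu$ along this path. Hence the meromorphic
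function $dz_2/dz_1$ on the compact surface $Y_\mu$ omits an open set, and
it is a constant $\lambda(\mu)$.

Comparing areas, as in \cite{LMW}, shows that
$|\lambda(\mu)|^2=\deg\pi_2/\deg\pi_1$ is rational. But
$\lambda(\mu)=V_\mu/U_\mu$ is holomorphic in $\mu$, so it equals a constant
$\lambda$ on an open set. Comparing coefficients of $\mu$ gives
$v=\lambda u$ and $v^*=\lambda u^*$. Thus $\lambda$ is real and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By Theorem~\ref{illumination}, only finitely many dark pairs have a
singular coordinate. By Proposition~\ref{curve} and Lemma~\ref{linear}, all
but finitely many of the others lie on finitely many compact leaves, each
of which contains infinitely many dark pairs. Let $L$ be one of these
leaves, and let $\lambda$ be its slope.

If $L$ were the diagonal, infinitely many regular points $y_i$ would lie in
no cylinder. Apply Theorem~\ref{equi} to them. The limit $M'$ has a
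cylinder by Theorem~\ref{lower}. For large $j$ this cylinder persists on
$g_jM$ and contains some $y_i$, a contradiction.

Finally let $\lambda\ne1$, and suppose a segment of holonomy $v$ joins a
regular pair $(x,y)\in L$. Develop the segment onto $[0,v]$. The nearby
points of $L$ are the pairs $(u,v+\lambda u)$, whose second member is the
image of the first under the homothety with ratio $\lambda$ and center
$o=v/(1-\lambda)$. Developed singularities form a countable set. So, after
moving $(x,y)$ slightly in $L$, we may assume that the line through the two
points contains no developed singularity other than possibly $o$.

Slide both points along this line to $o$. We arrive at a point $q\in L$
over a pair $(b,b)$, and near $q$ the leaf is the graph of the homothety
with ratio $\lambda$ and center $b$. This makes sense at a cone point when
$\lambda>0$. When $\lambda<0$, the point $b$ is interior to the segment and
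hence regular.

A segment in $L$ from $q$ to a regular pair $(x',y')$ now projects to two
segments issuing from $b$. They are opposite if $\lambda<0$, and one is a
proper part of the other if $\lambda>0$. In both cases $x'$ illuminates
$y'$. Theorem~\ref{illumination}, applied to the translation surface $L$
and the point $q$, shows that $L$ contains only finitely many dark pairs.
This contradicts the choice of $L$.
\end{proof}

\section{Examples and questions}\label{questions}

\subsection{Example 1}
Leaves do occur in Theorem~\ref{pairs} \cite{HST,LMW}. Let $\iota$ be an
involution with $\iota^*\omega=-\omega$ whose fixed points belong to
$\Sigma$. A segment joining regular points $x$ and $\iota x$ would be
reversed by $\iota$, so its midpoint would be singular. The graph of
$\iota$ is therefore a leaf of slope $-1$ whose regular pairs are all dark.

\subsection{Example 2}
Let $M\to M_0$ be a double translation cover with deck involution $\iota$,
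where $\Sigma$ is the preimage of the singular set of $M_0$. The graph of
$\iota$ is a leaf of slope $1$. Call a cylinder of $M_0$ \emph{odd} if its
closed trajectories do not lift to closed curves. A regular point $x$
illuminates $\iota x$ exactly when it lies over an odd cylinder. The case
left out of Theorem~\ref{pairs} says here that, if one odd cylinder exists,
then odd cylinders cover all but finitely many points of $M_0$.

\subsection{Questions}
1. Can the last statement be proved without \cite{EM,EMM}?
Theorem~\ref{equi} does not suffice, because it gives no reason for the
limit surface to have an odd cylinder.

2. The degree of $Z_0$ can be bounded using the constants of \cite{Vo}. Is
there also an explicit bound for the number of exceptional points in
Theorem~\ref{illumination}?

\end{document}
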